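\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\pol{pol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the genericity criterion for one parameter polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes, K\"onig, Legrand, and Neftin proved that a polynomial $P(T,Y)$ over a field $k$ of characteristic $0$ is generic as soon as it is parametric over $\overline k((V))(U)$ and over $k(U)$. We give a short, self-contained proof. The Galois extensions of $\overline k((V))(U)$ on which $P$ is tested come from one explicit recursion on partial fractions, and the constraints on $P$ are read off from two valuations. No patching theorem, Hurwitz space, or form of Riemann's existence theorem is used. The same argument shows that the single field $k((V))(U)$ also detects genericity.
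\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A basic way of describing the Galois extensions of a field with a given finite group is to obtain all of them from one polynomial, by specializing parameters (see \cite{JLY02}). For one parameter, the relevant notions are the following.

\begin{definition}
Let $k$ be a field, and let $P(T,Y)\in k[T][Y]$ be monic and separable in $Y$, with Galois group $G$ over $k(T)$.

\noindent
(1) For a field $L\supseteq k$, call $P$ {\it $L$-parametric} if each Galois extension of $L$ of group $G$ is the splitting field over $L$ of $P(t_0,Y)$ for some $t_0\in L$.

\noindent
(2) Call $P$ {\it generic} if this holds for all fields $L\supseteq k$.
\end{definition}

In characteristic $0$, the groups admitting such a generic polynomial are known from the theory of essential dimension (see \cite{BR97, JLY02}). D\`ebes, K\"onig, Legrand, and Neftin showed that the genericity of a given polynomial can moreover be checked on two fields which do not depend on $G$. Their result is \cite[Theorem 1.2]{DKLN21a}; we state it in the sharper form of \cite[Corollary 3.5(1)--(2)]{DKLN21a}.

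\begin{theorem} \label{thm:main}
Let $k$ be a field of characteristic $0$, let $K\supseteq k$ be algebraically closed (e.g., $K=\overline k$), and let $U,V$ be indeterminates. If a monic separable polynomial $P(T,Y)\in k[T][Y]$ is both $K((V))(U)$-parametric and $k(U)$-parametric, then it is generic. If $k$ is algebraically closed, the first hypothesis suffices.
\end{theorem}

The purpose of this note is to give a simpler proof. The original one, which is the only earlier proof we know, eliminates three kinds of polynomials by three different methods.

\noindent
- Splitting fields of positive genus are excluded by a theorem of Pop \cite{Pop96} and the results of \cite{DKLN21b}, which rest on a dimension count in Hurwitz spaces and treat genus $1$ separately.

\noindent
- Groups with a non-cyclic abelian subgroup are excluded by combining the patching theorem of \cite{HHK11} with the main theorem of \cite{KLN19} on decomposition groups of specializations.

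\noindent
- Non-rational branch points are handled with the results of \cite{Leg16} on ramification in specializations, the Branch Cycle Lemma, and an embedding problem.

We keep this division, but use none of these results. Instead, we write down a vector of power series by the recursion \eqref{eq:rec}. Its coordinates generate an extension of $K((V))(U)$ of group $G$, and this one construction settles the first two points. For one choice of the data, an inertia group contains two prescribed commuting elements of $G$, whereas the corresponding inertia group of a specialization is cyclic. For another choice, all residue fields above the $V$-adic valuation are rational, whereas a non-constant specialization has a residue field containing the splitting field of $P$. The third point reduces to two explicit extensions of $k(U)$. Beyond standard facts on curves, invariants, and valuations, we only need L\"uroth's theorem and the list of finite subgroups of $\PGL_2$.

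Several ideas are borrowed. Assembling cyclic covers with pairs of nearby branch points is Harbater's method \cite{Har87}. Our recursion is a version, for a single vector, of the successive approximation underlying algebraic patching \cite{HV96, HH10}. Placing two radicals at the same point follows \cite{HHK11} and \cite[Lemma 3.4]{DKLN21a}. The inertia argument is a form of the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY00}. The genus argument expresses, in terms of valuations, the fact that a Mumford curve cannot cover a curve of positive genus with good reduction; see \cite{PV03} for Galois covers of the line by Mumford curves. Finally, genericity is obtained by twisting, as in \cite{Deb99} and \cite[Proposition 3.2]{DKLN21a}.

Theorem \ref{thm:main} is proved in \S\ref{sec:prelim} and \S\ref{sec:main}. In \S\ref{sec:one}, which is a complement, we replace the two fields by $k((V))(U)$. The results of \cite{DKLN21a} on general ample fields and on Schinzel's problem are not discussed.

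\section{Preliminaries} \label{sec:prelim}

We fix notation in \S\ref{ssec:term}, and prove two standard lemmas in \S\ref{ssec:spec} and \S\ref{ssec:res}.

\subsection{Basic terminology} \label{ssec:term}

Throughout, $k$ has characteristic $0$ and $P(T,Y)\in k[T][Y]$ is monic and separable, with splitting field $F$ over $k(T)$. Put $G=\Gal(F/k(T))$ and $m=|G|$. We call $F$ {\it regular} if $k$ is algebraically closed in $F$.

Let $X$ be the smooth projective $k$-curve with function field $F$, and $\pi:X\to\Pp^1$ the map given by $T$. The group $G$ acts on $X$, with $(gr)(x)=r(g^{-1}x)$ for $r\in F$. The geometric fibres of $\pi$ are the $G$-orbits. As the characteristic is $0$, the stabilizer of a geometric point above $t$ is cyclic; its order is the ramification index $e_t$. The roots $r_1,\dots,r_d\in F$ of $P$ are integral over $k[T]$. Hence they are defined at every point $x$ with $\pi(x)\neq\infty$, and
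\begin{equation} \label{eq:roots}
P(\pi(x),Y)=\prod_{i}(Y-r_i(x)).
\end{equation}

Valuations may have any rank. If $E/L$ is Galois, the {\it inertia group} of a valuation of $E$ consists of the elements of $\Gal(E/L)$ which preserve its ring and act trivially on its residue field.

\subsection{Specializations} \label{ssec:spec}

A specialization of group $G$ gives an equivariant point of $X$.

\begin{lemma} \label{lem:spec}
Let $L\supseteq k$ and $t_0\in L$. Assume the splitting field $E$ of $P(t_0,Y)$ over $L$ has degree $m$.

\noindent
{\rm (1)} There are $x\in X(E)$ above $t_0$ and an isomorphism $\theta:\Gal(E/L)\to G$ such that $\sigma(x)=\theta(\sigma)^{-1}x$ for all $\sigma$.

\noindent
{\rm (2)} If $L\supseteq\overline k$, then $F$ is regular.

\noindent
{\rm (3)} Let $v$ be a valuation of $E$ which is trivial on $k$, and $t$ the residue of $t_0$ (possibly $\infty$). Then the inertia group of $v$ is cyclic, of order dividing $e_t$.
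\end{lemma}

\begin{proof}
(1) Pick $x\in X(\overline L)$ above $t_0$. By \eqref{eq:roots}, $E\subseteq L(x)$. The $L$-conjugates of $x$ lie in the fibre $Gx$, which has at most $m$ elements. Thus $E=L(x)$, and both $\Gal(E/L)$ and $G$ act simply transitively on $Gx$. The two actions commute, which gives $\theta$.

(2) Let $c\in F$ be algebraic over $k$. Then $c(x)\in L$, so $c(x)=\sigma(c(x))=(\theta(\sigma)c)(x)$ for all $\sigma$. Evaluation at $x$ is injective on the field of constants of $F$. Hence $c$ is fixed by $G$, and so lies in $k$.

(3) As $X$ is projective, $x$ reduces to a point $\overline x$ above $t$, with values in the residue field of $v$. If $\sigma$ is in the inertia group, then $\sigma(x)$ also reduces to $\overline x$. Hence $\theta$ embeds the inertia group into the stabilizer of $\overline x$.
\end{proof}

\subsection{Residue fields} \label{ssec:res}

We need an easy case of the ruled residue theorem \cite{Ohm83}.

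\begin{lemma} \label{lem:ruled}
Let $K$ be algebraically closed, $M=K((V))$, and $y$ transcendental over $M$. Let $w$ be a $\Qq$-valued valuation of $M(y)$ extending the $V$-adic valuation. Then the residue field of $w$ embeds over $K$ into a rational function field $K(s)$.
\end{lemma}

\begin{proof}
Extend $w$ to $\overline M(y)$. Its values still lie in $\Qq=w(\overline M^\times)$, and $\overline M$ has residue field $K$. For each $c\in\overline M$, choose $d_c\in\overline M^\times$ such that $s_c=(y-c)/d_c$ has value $0$. Every element of value $0$ is a product of integer powers of the $s_c$ and of an element of $\overline M$ of value $0$. So, if all $s_c$ have their residue in $K$, the residue field is $K$. Otherwise, some $s_c$ has a residue $s$ which is transcendental over $K$. Then $w(\sum_i\lambda_is_c^i)=\min_i w(\lambda_i)$ for $\lambda_i\in\overline M$, and the residue field of $\overline M(y)=\overline M(s_c)$ is $K(s)$.
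\end{proof}

\section{From parametricity to genericity} \label{sec:main}

The three steps of the argument are stated in \S\ref{ssec:results} and proved in \S\ref{ssec:constr}--\S\ref{ssec:twist}. They are put together in \S\ref{ssec:end}.

\subsection{Main results} \label{ssec:results}

If $G$ is trivial, then $P$ splits over $k[T]$ and is generic. We assume from now on that $G$ is non-trivial. Fix an algebraically closed field $K\supseteq k$ and set $M=K((V))$. The first statement supplies the extensions on which $P$ is tested.

\begin{proposition} \label{prop:constr}
Let $a,b\in G$ commute. There is a Galois extension $E/M(U)$ of group $G$ with the following properties.

\noindent
{\rm (1)} The field $M$ is algebraically closed in $E$.

\noindent
{\rm (2)} Some valuation of $E$, trivial on $K$, has an inertia group containing $\langle a,b\rangle$.

\noindent
{\rm (3)} If $b=1$, the residue field of each $\Qq$-valued valuation of $E$ extending the $V$-adic valuation of $M$ embeds over $K$ into $K(s)$.
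\end{proposition}

The next two give necessary conditions for parametricity and a sufficient condition for genericity.

\begin{theorem} \label{thm:nec}
{\rm (1)} If $P$ is $M(U)$-parametric, then $F$ is regular, $X$ has genus $0$, and $G$ is cyclic or dihedral of order $2n$ with $n\geq3$ odd.

\noindent
{\rm (2)} Assume the conclusions of {\rm (1)} hold. If $P$ is $k(U)$-parametric, or if $k$ is algebraically closed, then $m/e_t$ is odd for some $t\in\Pp^1(k)$.
\end{theorem}

\begin{proposition} \label{prop:suff}
If $F$ is regular, $X$ has genus $0$, and $m/e_t$ is odd for some $t\in\Pp^1(k)$, then $P$ is generic.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:constr}} \label{ssec:constr}

Set $L=M(U)$, viewed inside $K(U)((V))$. Index the pair $(a,b)$ and the pairs $(g,1)$, $g\in G$, as $(a_u,b_u)_{u\in S}$, where $S$ is a finite subset of $K$. For $u\in S$, put $z_u=U-u$, and consider the rings
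$$A=K[1/z_u : u\in S],\qquad B=K[[V]][1/z_u : u\in S]\subseteq L,\qquad R_u=K[[z_u,V]].$$
Computations at $u$ take place in $K((z_u))((V))$, which contains both $K(U)((V))$ and $R_u$. The binomial series gives two elements
$$\alpha_u=(1+V/z_u)^{1/m},\qquad \beta_u=(1+V^2/z_u)^{1/m}$$
of $1+VA[[V]]$.

Let $G$ act on $K^m$, and so on $R^m$ for every $K$-algebra $R$, by permuting the coordinates as in the regular representation. Fix a primitive $m$-th root of unity $\zeta\in K$. As $a_u$ and $b_u$ commute, $K^m$ is the direct sum of their common eigenspaces. Let $D_u(\xi,\eta)$ be the matrix over $K[\xi,\eta]$ which acts as $\xi^i\eta^j$ on the subspace where $(a_u,b_u)$ acts as $(\zeta^i,\zeta^j)$, for $0\leq i,j<m$. Then
\begin{equation} \label{eq:D}
D_u(1,1)=1,\qquad D_u(\zeta\xi,\eta)=a_uD_u(\xi,\eta),\qquad D_u(\xi,\zeta\eta)=b_uD_u(\xi,\eta).
\end{equation}

\begin{lemma} \label{lem:vector}
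There is a vector $f\in A[[V]]^m$, with pairwise distinct coordinates, such that

\noindent
{\rm (a)} for each $u\in S$, we have $f=D_u(\alpha_u,\beta_u)h_u$ for some $h_u\in R_u^m$,

\noindent
{\rm (b)} $\varphi(f)\in B$ for each $G$-invariant polynomial $\varphi$ on $K^m$.
\end{lemma}

\begin{proof}
Write $D_u(\alpha_u,\beta_u)^{-1}=1+\sum_{l\geq1}c_{u,l}V^l$, where the $c_{u,l}$ are matrices over $A$. Denote by $\pol_u$ the polar part at $u$ of a rational function; it lies in $z_u^{-1}K[z_u^{-1}]$, and so has no pole other than $u$. Pick $f_0\in K^m$ with distinct coordinates, and define $f=\sum_{n\geq0}f_nV^n$ by
\begin{equation} \label{eq:rec}
f_n=-\sum_{u\in S}\pol_u\Big(\sum_{l=1}^n c_{u,l}f_{n-l}\Big)\qquad(n\geq1).
\end{equation}
The coefficient of $V^n$ in $D_u(\alpha_u,\beta_u)^{-1}f$ is $f_n+\sum_{l=1}^nc_{u,l}f_{n-l}$. By \eqref{eq:rec}, it has no pole at $u$. This proves (a).

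Let $\varphi$ be invariant. By \eqref{eq:D}, the polynomial $\varphi(D_u(\xi,\eta)h_u)\in R_u[\xi,\eta]$ is unchanged when $\xi$ or $\eta$ is multiplied by $\zeta$. So it lies in $R_u[\xi^m,\eta^m]$, whence $\varphi(f)\in R_u[1/z_u]$. Choose $N$ with $z_u^N\varphi(f)\in R_u$ for all $u\in S$. The coefficients of $\varphi(f)\in A[[V]]$ then have poles of order at most $N$. They are therefore $K$-linear combinations of $1$ and the finitely many functions $z_u^{-j}$ ($u\in S$, $1\leq j\leq N$). Collecting terms gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constr}]
Let $E\subseteq K(U)((V))$ be generated over $L$ by the coordinates $f^{(i)}$ of $f$. By (b), the polynomial
$$Q(Y)=\prod_{i=1}^m(Y-f^{(i)})$$
lies in $B[Y]$, so $E/L$ is Galois. For $\sigma\in\Gal(E/L)$, every invariant polynomial takes the same value at $f$ and at $\sigma(f)$, again by (b). The invariants of a finite group separate its orbits, and $f$ has trivial stabilizer. Hence $\sigma(f)=\rho(\sigma)^{-1}f$ for a unique $\rho(\sigma)\in G$, and $\rho:\Gal(E/L)\to G$ is an injective homomorphism.

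\vspace{1mm}

{\it Surjectivity of $\rho$, and {\rm (2)}.} Fix $u\in S$, and let $\Omega_u\supseteq L$ be the fraction field of $R_u$. For $0\neq h\in R_u$, let $\nu_u(h)$ be the lexicographically least $(i,j)$ such that $z_u^iV^j$ occurs in $h$. This defines a valuation of $\Omega_u$, trivial on $K$, with value group $\Zz^2$. The values
$$\nu_u(\alpha_u^m)=(-1,1),\qquad \nu_u(\beta_u^m)=(-1,2)$$
form a basis of $\Zz^2$. So the Kummer extension $\Omega_u(\alpha_u,\beta_u)/\Omega_u$ has degree $m^2$ and is totally ramified at $\nu_u$. Its inertia group therefore contains the automorphisms sending $(\alpha_u,\beta_u)$ to $(\zeta\alpha_u,\beta_u)$ and to $(\alpha_u,\zeta\beta_u)$. By (a) and \eqref{eq:D}, we have $E\subseteq\Omega_u(\alpha_u,\beta_u)$, and these automorphisms send $f$ to $a_uf$ and $b_uf$. Restricting to $E$, we get a valuation whose inertia group $I_u$ satisfies $\rho(I_u)\supseteq\langle a_u,b_u\rangle$. Every element of $G$ is some $a_u$, so $\rho$ is an isomorphism. The pair $(a,b)$ gives (2).

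\vspace{1mm}

{\it Proof of {\rm (1)}.} A finite extension of $M$ inside $K(U)((V))$ has the same value group and residue field as $M$ for the $V$-adic valuation. As $M$ is complete, it equals $M$.

\vspace{1mm}

{\it Proof of {\rm (3)}.} Here all $b_u$ equal $1$, so $D_u$ does not involve $\eta$. Let $w$ be a valuation as in (3). We work in an algebraic closure of the completion of $(E,w)$, and let $\widehat L$ be the closure of $L$. There are two cases.

\noindent
$\bullet$ Assume $w(z_u)\leq0$ for all $u\in S$. Then $w\geq0$ on $A$, so every series in $A[[V]]$ converges in $\widehat L$. Summation is a $B$-algebra homomorphism $A[[V]]\to\widehat L$. Put $y=U$.

\noindent
$\bullet$ Assume $w(z_u)>0$ for some $u\in S$. Then every series in $R_u$ converges in $\widehat L$, and summation gives a $B$-algebra homomorphism $R_u[1/z_u]\to\widehat L$. Let $y$ be a root of $Y^m-(1+V/z_u)$. By the degree computation above, this is the minimal polynomial of $\alpha_u$ over $\Omega_u$. So the homomorphism extends to $R_u[1/z_u][\alpha_u]\to\widehat L(y)$, with $\alpha_u\mapsto y$. Note that $z_u=V/(y^m-1)$.

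In both cases $L(y)=M(y)$, and we have a $B$-algebra homomorphism to $\widehat L(y)$ from a ring containing all the $f^{(i)}$. It fixes the coefficients of $Q$. Hence $Q$ splits over $\widehat L(y)$, that is, $E\subseteq\widehat L(y)$. As $M(y)$ is dense in $\widehat L(y)$, these two fields have the same residue field, and Lemma \ref{lem:ruled} gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}(1)} \label{ssec:geom}

Let $a,b\in G$ commute, and let $E$ be given by Proposition \ref{prop:constr}. By hypothesis, $E$ is the splitting field over $M(U)$ of some $P(t_0,Y)$. By Lemma \ref{lem:spec}(2), $F$ is regular. By Lemma \ref{lem:spec}(3) and Proposition \ref{prop:constr}(2), $\langle a,b\rangle$ is cyclic. Hence $G$ contains no copy of $(\Zz/2\Zz)^2$.

Now take $a=b=1$. If $t_0$ were algebraic over $M$, the roots of $P(t_0,Y)$ would lie in $M$ by Proposition \ref{prop:constr}(1), and $G$ would be trivial. So $t_0$ is transcendental over $M$, and $E/M(t_0)$ is finite. The Gauss valuation of $M(t_0)$, defined by
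$$\sum_i\lambda_it_0^i\longmapsto\min_i\,{\rm ord}_V(\lambda_i)\qquad(\lambda_i\in M),$$
thus extends to a $\Qq$-valued valuation $w$ of $E$. Let $x\in X(E)$ be as in Lemma \ref{lem:spec}(1). As $t_0$ is transcendental over $K$, the subfield $K(x)$ of $E$ is isomorphic to the function field of $X_K$. The valuation $w$ is trivial on $K(t_0)$, and hence on its finite extension $K(x)$. So $K(x)$ embeds over $K$ into the residue field of $w$, and then into $K(s)$ by Proposition \ref{prop:constr}(3). By L\"uroth's theorem, $X$ has genus $0$.

Consequently, $G$ embeds into $\PGL_2(K)$, and so is cyclic, dihedral, $A_4$, $S_4$, or $A_5$. Among these groups, those without a copy of $(\Zz/2\Zz)^2$ are the ones in the statement. \qed

\subsection{Proof of Theorem \ref{thm:nec}(2)} \label{ssec:arith}

If $m$ is odd, any $t$ will do, so assume $m$ is even. It is enough to find $t\in\Pp^1(k)$ with $e_t$ even. Indeed, if $G$ is cyclic, its non-trivial elements all have the same two fixed points on $X_{\overline k}\cong\Pp^1$, and so $e_t=m$. In the dihedral case, $4$ does not divide $m$.

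If $k$ is algebraically closed, take for $t$ the image of a fixed point of an involution of $G$. Assume now that $P$ is $k(U)$-parametric. By Lemma \ref{lem:spec}(3), it suffices to exhibit a Galois extension of group $G$ of a rational function field over $k$, with even ramification index at some $k$-rational place: the residue of $t_0$ at that place is the required $t$.

First, let $G$ be cyclic, with involution $\tau$. Pick $c\in k$ with $e_c=1$. Then $F(\sqrt{T-c})/k(T)$ has group $G\times\{\pm1\}$, and its inertia group at $c$ is generated by $(1,-1)$. Consider the homomorphism $G\times\{\pm1\}\to G$ which is the identity on $G$ and sends $(1,-1)$ to $\tau$. The fixed field of its kernel has group $G$ over $k(T)$, and ramification index $2$ at $c$.

Next, let $G$ be dihedral of order $2n$ with $n\geq3$ odd. In a suitable coordinate $z$ on $X_{\overline k}$, an element of order $n$ acts by $z\mapsto\lambda z$, with $\lambda$ a primitive $n$-th root of unity. It also acts on the $k$-space of global vector fields on $X$, which has the basis $\partial_z,z\partial_z,z^2\partial_z$ over $\overline k$. The trace of this action is $\lambda+1+\lambda^{-1}$, so $\lambda+\lambda^{-1}\in k$. Consider the elements
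$$\begin{pmatrix}0&-1\\1&\lambda+\lambda^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
of $\PGL_2(k)$. The first has eigenvalues $\lambda^{\pm1}$, hence order $n$ as $n$ is odd. The second is an involution conjugating the first to its inverse. They define a faithful action of $G$ on a rational function field $k(Z)$, and $k(Z)^G$ is rational over $k$ by L\"uroth's theorem. The $k$-rational point $Z=1$ is fixed by the involution $Z\mapsto1/Z$, so $k(Z)/k(Z)^G$ is as required. \qed

\subsection{Proof of Proposition \ref{prop:suff}} \label{ssec:twist}

Let $L\supseteq k$ be any field, and $E/L$ a Galois extension with an isomorphism $\theta:\Gal(E/L)\to G$. Descending $X_E$ along the twisted Galois action $x\mapsto\theta(\sigma)\sigma(x)$ gives a smooth projective $L$-curve $X'$ of genus $0$, with
$$X'(L)=\{x\in X(E) : \sigma(x)=\theta(\sigma)^{-1}x\ \text{ for all }\sigma\}.$$
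Being $G$-invariant, $\pi$ descends to a map $X'\to\Pp^1_L$. Its reduced fibre above $t$ is a divisor of odd degree $m/e_t$. A canonical divisor has degree $-2$, so $X'$ has a divisor of degree $1$, and $X'\cong\Pp^1_L$ by the Riemann--Roch theorem.

In particular, $X'(L)$ is infinite. Choose $x\in X'(L)$ such that $t_0=\pi(x)$ is finite and $P(t_0,Y)$ is separable. By \eqref{eq:roots}, the roots of $P(t_0,Y)$ are the distinct elements $r_i(x)\in E$, and $\sigma(r_i(x))=(\theta(\sigma)r_i)(x)$. Since $G$ permutes the $r_i$ faithfully, only $\sigma=1$ fixes all these roots. Hence they generate $E$ over $L$. \qed

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:end}

Under either set of hypotheses, the two parts of Theorem \ref{thm:nec} show that Proposition \ref{prop:suff} applies. Hence $P$ is generic. \qed

\vspace{2mm}

The same two statements give the classification of \cite[Corollary 3.6]{DKLN21a} in the following form.

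\begin{corollary}
The polynomial $P$ is generic if and only if $F$ is regular, $X$ has genus $0$, and $|G|/e_t$ is odd for some $t\in\Pp^1(k)$. In this case, $G$ is cyclic or dihedral of order $2n$ with $n\geq3$ odd.
\end{corollary}

\section{A single test field} \label{sec:one}

We end with a by-product of the explicit formula \eqref{eq:rec}: it is compatible with Galois conjugation, so the test extensions descend from $\overline k$ to $k$. For algebraically closed $k$, the next statement is part of Theorem \ref{thm:main}; we know no reference for general $k$.

\begin{proposition}
The polynomial $P$ is generic if and only if it is $k((V))(U)$-parametric.
\end{proposition}

\begin{proof}
Set $L_0=k((V))(U)$ and assume $P$ is $L_0$-parametric. Take $K=\overline k$ in \S\ref{ssec:constr}, and enlarge the family of pairs as follows. For each pair $(g,g')$ of the original family, choose $c\in k$, and attach the pair $(g^j,g'^j)$ to the point $c+\zeta^i$ whenever $ij\equiv1\pmod m$. If $m$ is even, also attach a pair $(\tau,1)$, with $\tau$ an involution, to a point $u_0\in k$. Choose the elements $c$ and $u_0$ so that all these points are distinct. The proof of Proposition \ref{prop:constr} applies unchanged to this family.

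Now $S$ is stable under $\Gal(K/k)$, and $\gamma(D_u)=D_{\gamma(u)}$ for all $\gamma\in\Gal(K/k)$ and $u\in S$. If we start from $f_0\in k^m$, then \eqref{eq:rec} gives $f\in k(U)[[V]]^m$. For $\varphi$ an invariant polynomial over $k$ and $N$ large, the product $\varphi(f)\prod_{u}z_u^N$ thus lies in $K[[V]][U]\cap k(U)[[V]]=k[[V]][U]$. Hence $\varphi(f)\in L_0$. As in \S\ref{ssec:constr}, the field $E_0=L_0(f)$ is Galois over $L_0$, with group contained in $G$. Since $E_0L=E$, restriction is an isomorphism $\Gal(E/L)\to\Gal(E_0/L_0)$.

So $E_0$ is the splitting field over $L_0$ of some $P(t_0,Y)$, and $E$ is the splitting field of the same polynomial over $L$. The argument of \S\ref{ssec:geom} yields the conclusions of Theorem \ref{thm:nec}(1). If $m$ is even, the valuation $\nu_{u_0}$ has residue field $k$ on $L_0$, because $L_0$ lies in the fraction field of $k[[z_{u_0},V]]$. Its inertia group in $E_0/L_0$ contains $\tau$. Lemma \ref{lem:spec}(3) gives $t\in\Pp^1(k)$ with $e_t$ even, and $m/e_t$ is then odd by the first paragraph of \S\ref{ssec:arith}. Thus Proposition \ref{prop:suff} applies for either parity of $m$, and $P$ is generic. The converse holds by definition.
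\end{proof}

\end{document}
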